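# A short proof of the gradient estimate for nonnegative harmonic functions of Lévy operators of order greater than one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grzywny, Jakubowski and Żurek proved that $|\nabla f|\le Cf/(\operatorname{dist}(\cdot,D^c)\wedge1)$ for nonnegative harmonic functions of symmetric Lévy operators of order $\alpha>1$ whose kernel is comparable to a radially nonincreasing function. We give a short, self-contained proof. It tests the equation against an explicit compactly supported function, obtained by capping the potential of the small jumps. It uses no Green functions of domains, no Poisson kernels and no quoted heat kernel bounds. It also removes two hypotheses of the original theorem.

## 1. Introduction

Let $d\ge1$ and $B_r=B(0,r)$. Let $\nu\ge0$ be an even Borel function on $\mathbb R^d$ with $0<\int(1\wedge|z|^2)\nu(z)\,dz<\infty$. Put

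$$\mathcal Lu(x)=\frac12\int\big(u(x+z)+u(x-z)-2u(x)\big)\nu(z)\,dz,$$

$$\psi(\xi)=\int(1-\cos\xi\cdot z)\,\nu(z)\,dz,\qquad h(r)=\int\Big(1\wedge\frac{|z|^2}{r^2}\Big)\nu(z)\,dz .$$

We make two assumptions.

**(A)** There are $\kappa\ge1$ and a nonincreasing $g:(0,\infty)\to[0,\infty)$ such that $\kappa^{-1}g(|z|)\le\nu(z)\le\kappa g(|z|)$ for $z\neq0$.

**(B)** There are $\alpha>1$, $c_0>0$ and $\theta\ge0$ such that $\psi(s\xi)\ge c_0s^\alpha\psi(\xi)$ for $s\ge1$ and $|\xi|>\theta$.

Condition (B) is the weak lower scaling condition. By (2) below, imposing it on $h(1/r)$ or on $\sup_{|\xi|\le r}\psi(\xi)$ instead changes only $c_0$.

A Borel function $f:\mathbb R^d\to[0,\infty)$ is *harmonic* in an open set $D$ if $f\in L^1_{\rm loc}(D)$ and

$$\int f\,\mathcal L\varphi=0\qquad\text{for all }0\le\varphi\in C_c^\infty(D),$$

where the integrals converge absolutely. This includes the nonnegative $\mathcal L$-harmonic functions of [4], where absolute convergence is ensured by a weighted integrability condition on $f$.

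**Theorem 1.** *Assume (A) and (B), and let $f\ge0$ be harmonic in $D$. After a modification on a null set, $f\in C^1(D)$ and*

$$|\nabla f(x)|\le C\,\frac{f(x)}{\operatorname{dist}(x,D^c)\wedge\theta^{-1}},\qquad x\in D,\tag{1}$$

*where $C=C(d,\alpha,\kappa,c_0)$ and $0^{-1}=\infty$.*

### Previous results

Bogdan, Kulczycki and Nowak [2] proved (1) for the fractional Laplacian, using its explicit Poisson kernel. Kulczycki and Ryznar [7] treated radial kernels, including kernels of low order, assuming among other things that $-\nu'(r)/r$ is nonincreasing. Kühn [6] proved interior Schauder estimates for a wide class of Lévy operators, with bounds in terms of $\|f\|_{L^\infty(\mathbb R^d)}$ rather than $f(x)$.

For kernels as rough as in (A), the best result and the only proof that I know are due to Grzywny, Jakubowski and Żurek [4, Theorem 1.1]. They prove (1) with denominator $\operatorname{dist}(x,D^c)\wedge1$. They assume (A), (B) with $\theta=1$, and two further conditions:

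- $g(r)\le Cg(2r)$ for $0<r\le1$;
- if $d=1$, then (B) holds with $\theta=0$.

Their proof quotes pointwise bounds for the heat kernel and its gradient from two earlier papers. It deduces bounds for the fundamental solution, treating the recurrent case separately, and then for the Green function of a ball. It next estimates the differentiated Ikeda–Watanabe formula over four regions. An appendix of nine lemmas relates distributional solutions to the probabilistic mean value property.

### What is new

Theorem 1 contains [4, Theorem 1.1] and needs neither of the two further conditions. The main contribution is its proof. Let $J=\nu\mathbf 1_{\{|z|\ge1\}}$ be the kernel of the large jumps. After rescaling, we derive a mean value formula

$$f=k*f+w*(J*f)$$

directly from the distributional equation. Here $k\in C^1$ and $w\in W^{1,1}$ are nonnegative, compactly supported, and bounded below on a prescribed ball. Differentiating one such formula bounds $|\nabla f|$ by a local integral of $f+J*f$. A second formula, for a larger ball, bounds that integral by $f$.

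The complete proof is in Sections 2–5. Beyond elementary facts about convolutions and Fourier transforms, it uses only Cauchy's theorem and the Lévy–Khintchine theorem. We use the latter in this form: for every even $n\ge0$ with $\int(1\wedge|z|^2)n<\infty$, the function $\exp\big(-\int(1-\cos\xi\cdot z)n(z)\,dz\big)$ is the Fourier transform of a probability measure. Section 6, which is not needed for Theorem 1, recovers the probabilistic version [4, Theorem 3.4].

Several ingredients have known sources. Deriving a mean value formula by capping a fundamental solution follows Caffarelli [3] for the Laplacian and Silvestre [9] for the fractional Laplacian. The contour shift in Lemma 2(i) is used, for example, by Knopova and Schilling [5]. The splitting in Lemma 2(ii) is that of Schilling, Sztonyk and Wang [8]. Inequality (4) is a form of the condition known as UJS; see [1].

## 2. Normalization

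Positive constants $c,C$ depend only on $d,\alpha,\kappa,c_0$. Constants $c_R,C_R$ may also depend on $R$.

We start with the standard comparison

$$c\,h(1/|\xi|)\le\psi(\xi)\le2h(1/|\xi|).\tag{2}$$

The upper bound follows from $1-\cos s\le2(1\wedge s^2)$. For the lower bound, (A) and the layer-cake formula for $g$ reduce us to $\nu=\mathbf 1_{B_r}$. In that case $h(1/|\xi|)\le|B_r|(1\wedge r^2|\xi|^2)$ and $\psi(\xi)=|B_r|\,m(r|\xi|)$, where $m(s)$ is the average of $1-\cos(sz_1)$ over $B_1$. The function $m$ is continuous and positive on $(0,\infty)$, is comparable to $s^2$ near $0$, and tends to $1$ at infinity. Hence $m(s)\ge c(1\wedge s^2)$, which proves (2).

Call $\nu$ *normalized* if $h(1)=1$ and (A), (B) hold with $\theta=1$. For any $\nu$ as in Theorem 1 and any $r>0$ with $r\theta\le1$, the kernel

$$\nu^r(z)=r^d\nu(rz)/h(r)$$

has symbol $\psi(\xi/r)/h(r)$. It is normalized, with the same $\alpha,\kappa,c_0$. If $f$ is harmonic for $\nu$ in $D$, then $f(x_0+r\,\cdot)$ is harmonic for $\nu^r$ in $(D-x_0)/r$.

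**Until the last step of Section 5, we assume that $\nu$ is normalized.** Then (B), (2) and the continuity of $\psi$ give

$$\psi(\xi)\ge c|\xi|^\alpha\quad(|\xi|\ge1),\qquad h(r)\ge cr^{-\alpha}\quad(0<r\le1).\tag{3}$$

The kernel $J=\nu\mathbf 1_{\{|z|\ge1\}}$ has mass $\lambda\le1$ and satisfies

$$J\le C\big(\mathbf 1_{B_3}+\mathbf 1_{B_3}*J\big).\tag{4}$$

Indeed, (A) gives $J(z)\int_{B_1}|y|^2dy\le\kappa^2h(1)$, so $J\le C$. If $|z|\ge3$, the unit ball centred at $z-z/|z|$ lies in $B(z,3)\cap\{y:1\le|y|\le|z|\}$, and $J\ge\kappa^{-2}J(z)$ on this ball.

Write $\mathcal Lu=Au+J*u$, where

$$Au(x)=\frac12\int_{B_1}\big(u(x+z)+u(x-z)-2u(x)\big)\nu(z)\,dz-\lambda u(x).\tag{5}$$

The operator $A$ is convolution with a distribution supported in $\overline{B_1}$, and $\|Au\|_\infty\le C\|u\|_{C^2}$. Its Fourier multiplier is $-a$, where

$$a(\xi)=\lambda+\int_{B_1}(1-\cos\xi\cdot z)\,\nu(z)\,dz .$$

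Since $a\ge\max(0,\psi-1)$ and $h(1)=1$, (3) gives

$$c|\xi|-1\le a(\xi)\le1+|\xi|^2.\tag{6}$$

## 3. The heat kernel of the small jumps

For $t>0$, define $q_t$ by $\widehat{q_t}=e^{-ta}$. By (6) and the Lévy–Khintchine theorem, $q_t$ is smooth, even and nonnegative, with mass $e^{-\lambda t}$. Also $q_t*q_s=q_{t+s}$.

**Lemma 2.**

(i) *For $t>0$, $x\in\mathbb R^d$ and $|\beta|\le3$,*
$$|\partial^\beta q_t(x)|\le Ce^t\,t^{-d-|\beta|}\Big(\frac t{1+t}\Big)^{|x|}.$$

(ii) *For $t>0$, $\|\nabla q_t\|_1\le C(1+t^{-1/\alpha})$.*

(iii) *For each $R>0$ there are $T\ge2$ and $\varepsilon>0$, depending only on $R,d,\alpha,\kappa,c_0$, such that $q_t\ge3\varepsilon$ on $B_R$ for $T-1\le t\le T$.*

*Proof.* (i) The function $a$ extends to an entire function on $\mathbb C^d$. We have $\operatorname{Re}\cos(u+iv)=\cos u\cosh v$, and $\cosh(\eta\cdot z)-1\le|z|^2(e^{|\eta|}-1)$ for $|z|\le1$. Therefore

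$$\operatorname{Re}a(\xi+i\eta)\ge a(\xi)-\int_{B_1}\big(\cosh(\eta\cdot z)-1\big)\nu(z)\,dz\ge c|\xi|-e^{|\eta|}.$$

By Cauchy's theorem we may thus replace $\xi$ by $\xi+i\eta$ in the integrand of

$$\partial^\beta q_t(x)=(2\pi)^{-d}\int(i\xi)^\beta e^{ix\cdot\xi-ta(\xi)}\,d\xi .$$

Take $\eta$ in the direction of $x$, with $|\eta|=\log(1+1/t)\le1/t$. This gives

$$|\partial^\beta q_t(x)|\le\Big(\frac t{1+t}\Big)^{|x|}e^{t+1}\int\big(|\xi|+1/t\big)^{|\beta|}e^{-ct|\xi|}\,d\xi .$$

The last integral is a constant times $t^{-d-|\beta|}$.

(ii) Let $r=1\wedge(ct)^{1/\alpha}$ with $c$ from (3), so that $th(r)\ge1$. Let $\tilde q$ and $\tilde\lambda$ be the objects $q_1$ and $\lambda$ built from the normalized kernel $\nu^r$. By (i), $\|\nabla\tilde q\|_1\le C$. Let $\mu$ be the probability measure that the Lévy–Khintchine theorem associates with

$$n=\big(t\mathbf 1_{B_1}-h(r)^{-1}\mathbf 1_{B_r}\big)\nu\ge0 .$$

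Comparing Fourier transforms gives $q_t=e^{\tilde\lambda-t\lambda}\,\mu*\big(r^{-d}\tilde q(\cdot/r)\big)$. Since $\tilde\lambda\le1$, we get $\|\nabla q_t\|_1\le C/r$.

(iii) For $1\le t\le2$, Fourier inversion and (6) give $q_t(0)\ge c$, while (i) gives $|\nabla q_t|\le C$. So $q_t\ge c\mathbf 1_{B_s}$ for these $t$, with a constant $s>0$. Fix an integer $j>R/s$ and let $T=2j$. For $j\le t\le2j$,

$$q_t=(q_{t/j})^{*j}\ge c^j(\mathbf 1_{B_s})^{*j}.$$

The right side is continuous and positive on $B_{js}\supset\overline{B_R}$. ∎

## 4. The test function

**Proposition 3.** *For each $R\ge d+5$ there are even nonnegative functions $w\in W^{1,1}(\mathbb R^d)$ and $k\in C^1(\mathbb R^d)$ such that*

$$Aw=k-\delta_0,\qquad \|\nabla w\|_1+\|\nabla k\|_\infty\le C_R,\qquad w,k\ge c_R\ \text{ on }B_R .$$

*Both are supported in a ball $B_M$, where $M\ge R$ depends only on $R,d,\alpha,\kappa,c_0$.*

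*Proof.* **The potential.** Take $T$ and $\varepsilon$ from Lemma 2(iii), and let

$$U=\int_0^Tq_t\,dt .$$

Then $U\ge3\varepsilon$ on $B_R$. Since $-a\widehat U=e^{-Ta}-1$, we have $AU=q_T-\delta_0$ in the sense of distributions. Since $\alpha>1$, Lemma 2(ii) gives $U\in W^{1,1}$ with $\|\nabla U\|_1\le C_R$.

For $|\beta|\le3$ we have $t^{-d-|\beta|}\big(t/(1+t)\big)^{d+3}\le1$. So Lemma 2(i) gives

$$|\partial^\beta q_t(x)|\le Ce^T\Big(\frac T{1+T}\Big)^{|x|-d-3},\qquad |x|>d+3,\quad 0<t\le T.$$

Hence $U$ is $C^3$ on $\{|x|>d+3\}$, and $|\partial^\beta U(x)|\le C_Re^{-c_R|x|}$ there for $|\beta|\le3$.

**The cap.** Mollifying $s\wedge2\varepsilon$ gives a smooth concave function $\Theta$ with $0\le\Theta'\le1$ and

$$\Theta(s)=s\quad(s\le\varepsilon),\qquad\Theta(s)=2\varepsilon\quad(3\varepsilon\le s\le\infty).$$

Define

$$V=\Theta(U),\qquad w=U-V,\qquad k=q_T-AV .$$

These functions are even, and $Aw=k-\delta_0$.

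The function $V$ is constant on $B_R$, and $R>d+3$. So $V\in C^3(\mathbb R^d)$, with $|\partial^\beta V(x)|\le C_Re^{-c_R|x|}$ for $|\beta|\le3$. It follows that $w\in W^{1,1}$ and $k\in C^1$, with the stated gradient bounds.

Clearly $w\ge0$ everywhere and $w\ge\varepsilon$ on $B_R$. Also $w=0$ wherever $U\le\varepsilon$, hence outside a ball of radius $C_R$. As $A$ has range $1$, the function $k=Aw+\delta_0$ vanishes outside the ball of radius $C_R+1$.

**Positivity of $k$.** If $x\in B_R$, then the nonnegative function $V$ attains its maximum at $x$. By (5), $AV(x)\le0$, and so $k(x)\ge q_T(x)\ge3\varepsilon$.

If $|x|\ge R$, then $U$ is $C^3$ on $B(x,2)$, so $AU(x)=q_T(x)$ holds in the pointwise sense (5). Let $p=\Theta'(U(x))\in[0,1]$. Concavity and $\Theta(0)=0$ give

$$V(x\pm z)-V(x)\le p\big(U(x\pm z)-U(x)\big)\quad(z\in B_1),\qquad V(x)\ge pU(x).$$

By (5), $AV(x)\le p\,AU(x)\le q_T(x)$. Thus $k(x)\ge0$. ∎

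## 5. Proof of Theorem 1

Let $(w,k,M)$ be given by Proposition 3 for $R=d+5$, and let $(w_1,k_1,M_1)$ be given by it for $R=M+5$. Put $N=M_1+1$. Suppose first that $f\ge0$ is harmonic in $B_N$, and let $F=J*f$, a function with values in $[0,\infty]$.

**Step 1: the mean value formula.** Let $0\le\varphi\in C_c^\infty(B_1)$. Then $0\le w*\varphi\in C_c^\infty(B_N)$ and

$$\mathcal L(w*\varphi)=(k+J*w)*\varphi-\varphi .$$

Integrate this against $f$. Since $k,J,w$ are even and nonnegative, harmonicity and Tonelli's theorem give $\int f\varphi=\int(k*f+w*F)\varphi$. The same argument applies to $w_1,k_1$. Hence

$$f=k*f+w*F=k_1*f+w_1*F\qquad\text{a.e. in }B_1.\tag{7}$$

**Step 2: a lower bound for $f$.** Since $k_1,w_1\ge c$ on $B_{M+5}$, the second formula in (7) gives

$$I:=\int_{B_{M+4}}(f+F)\le Cf(x)\qquad\text{for a.e. }x\in B_1.\tag{8}$$

In particular $I<\infty$. Convolving (4) with $f$ gives $F\le C\,\mathbf 1_{B_3}*(f+F)$. Therefore $F\le CI$ on $B_{M+1}$.

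**Step 3: an upper bound for $\nabla f$.** On $B_1$, the first formula in (7) involves $f$ and $F$ only on $B_{M+1}$. There $f$ is integrable and $F$ is bounded. Both $C_c^1*L^1$ and $W^{1,1}*L^\infty$ are contained in $C^1$. So $f$ has a $C^1$ version on $B_1$, and

$$\sup_{B_1}|\nabla f|\le\|\nabla k\|_\infty\int_{B_{M+1}}f+\|\nabla w\|_1\sup_{B_{M+1}}F\le CI\le C\inf_{B_1}f.\tag{9}$$

The last inequality follows from (8) and continuity.

**Step 4: rescaling.** Now let $\nu$, $f$ and $D$ be as in the theorem, and let $x_0\in D$. Take any finite $r>0$ with $Nr\le\operatorname{dist}(x_0,D^c)\wedge\theta^{-1}$. Then $f(x_0+r\,\cdot)$ is harmonic in $B_N$ for the normalized kernel $\nu^r$. By (9), $f$ has a $C^1$ version near $x_0$, and $r|\nabla f(x_0)|\le Cf(x_0)$. The local versions agree on overlaps because they are continuous. Taking the supremum over the admissible $r$ gives (1). ∎

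## 6. The probabilistic version

Let $X$ be the Lévy process with exponent $\psi$, and let $\tau_B=\inf\{t\ge0:X_t\notin B\}$.

**Corollary 4.** *Assume (A) and (B). Let $f:\mathbb R^d\to[0,\infty)$ be Borel. Suppose that $f(x)=\mathbb E^xf(X_{\tau_B})$ for every open ball $B$ with $\overline B\subset D$ and every $x\in B$. Then $f$ itself belongs to $C^1(D)$ and satisfies (1).*

*Proof.* By Theorem 1 and a partition of unity, it suffices to show that $f$ is continuous and harmonic in each such ball $B$. Put $u_n(x)=\mathbb E^x(f\wedge n)(X_{\tau_B})$. Then $0\le u_n\le n$ and $u_n\uparrow f$ on $\mathbb R^d$. By the strong Markov property,

$$u_n(x)=\mathbb E^xu_n(X_\sigma)\qquad\text{for every stopping time }\sigma\le\tau_B.\tag{10}$$

*The function $u_n$ is harmonic in $B$.* For $\varphi\in C_c^\infty(B)$, let $v(y)=\int u_n(x+y)\varphi(x)\,dx$, so that $v\in C_b^\infty$. For small $s>0$ and $\sigma=\tau_{B_s}\wedge1$, (10) and translation invariance give $\mathbb E^0v(X_\sigma)=v(0)$. By Dynkin's formula, $\mathbb E^0\int_0^\sigma\mathcal Lv(X_t)\,dt=0$. Divide by $\mathbb E^0\sigma>0$ and let $s\to0$. Since $\mathcal Lv$ is continuous, we get $0=\mathcal Lv(0)=\int u_n\mathcal L\varphi$.

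*The function $u_n$ equals its $C^1$ version $\tilde u_n$ at every $x\in B$.* Since $e^{-t\psi}\in L^1$, the variable $X_t$ has a density. So $\mathbb E^xu_n(X_t)=\mathbb E^x\tilde u_n(X_t)\to\tilde u_n(x)$ as $t\to0$. On the other hand, (10) with $\sigma=t\wedge\tau_B$ gives

$$|\mathbb E^xu_n(X_t)-u_n(x)|\le n\,\mathbb P^x(\tau_B\le t)\to0 .$$

*Passage to the limit.* By (1), the functions $\log(1+u_n)$ are locally Lipschitz in $B$, uniformly in $n$. Hence $f$ is continuous in $B$. If $0\le\varphi\in C_c^\infty(B)$, then $(\mathcal L\varphi)_-$ is bounded and vanishes outside $\operatorname{supp}\varphi$. Monotone convergence therefore gives

$$\int f\,(\mathcal L\varphi)_+=\int f\,(\mathcal L\varphi)_-<\infty .$$

So $f$ is harmonic in $B$. ∎

## References

[1] M. T. Barlow, R. F. Bass, T. Kumagai, *Parabolic Harnack inequality and heat kernel estimates for random walks with long range jumps*, Math. Z. 261 (2009), 297–320.

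[2] K. Bogdan, T. Kulczycki, A. Nowak, *Gradient estimates for harmonic and q-harmonic functions of symmetric stable processes*, Illinois J. Math. 46 (2002), 541–556.

[3] L. A. Caffarelli, *The Obstacle Problem*, Lezioni Fermiane, Scuola Normale Superiore, Pisa, 1998.

[4] T. Grzywny, T. Jakubowski, G. Żurek, *Estimates of gradient of $\mathcal L$-harmonic functions for nonlocal operators with order $\alpha>1$*, arXiv:2208.00747.

[5] V. Knopova, R. L. Schilling, *Transition density estimates for a class of Lévy and Lévy-type processes*, arXiv:0912.1482.

[6] F. Kühn, *Interior Schauder estimates for elliptic equations associated with Lévy operators*, arXiv:2004.03210.

[7] T. Kulczycki, M. Ryznar, *Gradient estimates of harmonic functions and transition densities for Lévy processes*, Trans. Amer. Math. Soc. 368 (2016), 281–318.

[8] R. L. Schilling, P. Sztonyk, J. Wang, *Coupling property and gradient estimates of Lévy processes via the symbol*, Bernoulli 18 (2012), 1128–1149.

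[9] L. Silvestre, *Regularity of the obstacle problem for a fractional power of the Laplace operator*, Comm. Pure Appl. Math. 60 (2007), 67–112.
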